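\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\slt}}
\nc{\g}{\mathfrak{g}}
\nc{\C}{\mathbb C}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\ve}{\varepsilon}
\nc{\om}{\omega}
\nc{\T}{\otimes}
\nc{\vac}{\mathbf 1}
\nc{\bE}{\mathbf E}
\nc{\bD}{\mathbf D}
\nc{\bP}{\mathbf P}
\nc{\bB}{\mathbf B}
\nc{\cB}{\mathcal B}
\nc{\cE}{\mathcal E}
\nc{\wh}{\widehat}
\nc{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Infinite fusion products in rational CFT]
{Infinite fusion products in rational conformal field theory}
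\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simple module of a strongly rational vertex operator
algebra is a limit of finite-dimensional fusion products. These are graded
spaces of conformal blocks, and their dimensions are given by the fusion rules.
For unitary theories we determine which primary fields give such an
approximation at generic points: the fields must generate the algebra and must
not split off an abelian tensor factor. It follows that the characters of any
unitary rational theory with a non-invertible module are limits of
$q$-analogues of the numbers of paths on its own fusion graph. For the unitary
minimal models the construction returns restricted Kostka polynomials.
\end{abstract}
\maketitle

\section*{Introduction}
Let $V$ be a strongly rational vertex operator algebra, that is, a simple,
self-dual, rational and $C_2$-cofinite algebra of CFT type. Let
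$W=\bigoplus_{n\ge0}W(n)$ be a simple $V$-module, with character
$$\ch_q W=\sum_{n\ge 0}q^n\dim W(n).$$
In many examples $\ch_q W$ has a finitization: it is a limit of polynomials
with nonnegative coefficients, whose values at $q=1$ count paths of growing
length on a fusion graph.

The first examples were the configuration sums of RSOS models, which tend to
the unitary Virasoro characters (see \cite{ABF, M}). Restricted Kostka
polynomials play the same role for cosets of type $A$ (see \cite{SS}).
Feigin and Loktev \cite{FL} proposed to obtain such polynomials from the degree
filtration on spaces of coinvariants, and introduced fusion products for this
purpose (see also \cite{FFr, FJKLM, AKS}). Integrable modules of affine Lie
algebras were realized as infinite fusion products in \cite{FL, FF, FoL}.
E.~Feigin \cite{F} carried this over to the $\slth$ cosets.
All these results rely on a solvable lattice model, on crystals, or on the
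explicit structure of affine or Virasoro modules. None of these tools is
available for a general $V$, and we know of no earlier approximation theorem
in that generality. We show that infinite fusion products exist in every
rational theory.

Here is the construction. Take simple modules $M_1,\ldots,M_N$,
finite-dimensional graded subspaces $E_i\subset M_i$ and distinct points
$z_i\in\C$. Write $\bE$ for the list of pairs $(M_i,E_i)$. Consider the vectors
$$\mathcal Y_1(e_1,z_1)\cdots\mathcal Y_N(e_N,z_N)\vac\in\prod_{n\ge0}W(n),
\qquad e_i\in E_i,$$
where the intertwining operators $\mathcal Y_i$ run over all fusion channels
and the points stay fixed. The lowest degree terms of their linear
combinations span a graded subspace $F^W(\bE;z)\subset W$, which we call the
fusion product. One has
$$\dim F^W(\bE;z)=[M_1\boxtimes\cdots\boxtimes M_N:W]\prod_{i=1}^N\dim E_i.$$
So its character is a $q$-Verlinde number which is bounded coefficientwise by
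$\ch_qW$. The question is whether these spaces fill $W$ as $N\to\infty$.

Our first result (Theorem \ref{all}) holds at all points. There are constants
$r$ and $C$, depending only on $V$, such that for
$E_i=\bigoplus_{n\le r}M_i(n)$ every nonzero fusion product satisfies
$$F^W(\bE;z)\supset W(n)\quad\text{for all } n\le N/C.$$
In particular, in this range it does not depend on $z$. The proof uses neither
unitarity nor rationality. For nonzero central charge the linear order of the
range is optimal.

The classical finitizations use much smaller spaces $E_i$, such as the top
level of $M_i$ or a single primary vector. In the latter case all states have
to come from the choice of fusion channels, and the approximation may fail. For
example, an exponential of a free boson has only one channel. Let $\bP$ be a
list of fields together with their duals, and let $\bP^N$ be this list
repeated $N$ times. We prove that at generic points the limit of
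$F^V(\bP^N;z)$ always exists and is a vertex subalgebra of $V$ (Theorem
\ref{limit}). Our main result (Theorem \ref{main}) says that for unitary $V$
$$\lim_{N\to\infty}F^V(\bP^N;z)=V$$
if and only if $\bP$ generates $V$ and $V$ has no tensor factor in which the
fields of $\bP$ are single vectors of invertible modules. In this case all
simple modules are approximated, again at a linear rate.

As a consequence (Theorem \ref{paths}), let $M$ be any non-invertible simple
module of a unitary $V$. Then there are $t\ge1$ and $\gamma>0$ such that, for
every $W$, fusion products of quasi-primary vectors of $M$ and $M'$ give
polynomials with
$$P_N(1)=[W\boxtimes(M\boxtimes M')^{\boxtimes tN}:W],\qquad
P_N(q)=\ch_qW+\mathrm O(q^{\gamma N})\quad(N\gg0).$$
This applies, for instance, to the Haagerup vertex operator algebras
(see \cite{DJX}).

We do not obtain closed formulas for these polynomials in general. We also do
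not know whether Theorem \ref{main} holds at special points or without
unitarity. Proposition \ref{nonunitary} is a substitute in the non-unitary case.

The plan is as follows. Section 1 contains the facts about conformal blocks
that we need and the definition of fusion products. The approximation at
arbitrary points is proved in Section 2. The limit algebra is constructed in
Section 3 and analyzed for unitary theories in Section 4. In Section 5 we
return to cosets and Kostka polynomials.

\section{Preliminaries}
\subsection{Vertex operator algebras}
Throughout, $V=\bigoplus_{n\ge0}V(n)$ is a $C_2$-cofinite vertex operator
algebra with $V(0)=\C\vac$ and conformal vector $\om$. We write
$Y(a,x)=\sum a_{(n)}x^{-n-1}$ and $L_n=\om_{(n+1)}$. A simple module is graded
by finite-dimensional levels, $M=\bigoplus_{n\ge0}M(n)$ with $M(0)\ne0$. Put
$M(\le d)=\bigoplus_{n\le d}M(n)$, and let $M'$ be the contragredient module.
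For homogeneous $a$ the mode $a_{(n)}$ changes the level by $\wt a-n-1$. We
call it \emph{raising} if this number is positive. A homogeneous vector is
quasi-primary if it is killed by $L_1$.

The algebra $V$ has finitely many simple modules. By \cite{GN, ABD} we can fix
integers $g\ge1$ and $s\ge0$ such that
\begin{itemize}
\item $V$ is strongly generated by $V(\le g)$;
\item for simple $M$ and $n>s$, the space $M(n)$ is spanned by vectors
$a_{(-1)}m$ with $\wt a>0$.
\end{itemize}
If $M$ is simple and $0\ne m\in M$, then the vectors $a_{(n)}m$ span $M$ (see
\cite[Section 4.5]{LL}). Applying this to $M'$, we see that for $0\ne w\in M'$
the functionals $w\circ a_{(n)}$ span $M'$.

Let $\wh M=\prod_nM(n)$, with the topology defined by the projections
$\pr_d:\wh M\to M(\le d)$. The \emph{leading term} of a nonzero vector of
$\wh M$ is its lowest nonzero component. For a subspace $T\subset\wh M$ let
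$\gr T\subset M$ be the span of the leading terms of its vectors. Then
\begin{equation}\label{grpr}
\dim\pr_dT=\dim(\gr T)(\le d).
\end{equation}
Hence closed subspaces $T_0\subset T$ with $\gr T_0=\gr T$ coincide.

\subsection{Conformal blocks}
Let $M_1,\ldots,M_N,W$ be simple modules and let $z=(z_1,\ldots,z_N)$ be
distinct complex numbers. Let $f(x)$ be a rational function whose finite poles
are among the $z_i$. Write $\sum_{n\le n_0}f_nx^n$ and
$\sum_nf_{i,n}(x-z_i)^n$ for its expansions at $\infty$ and at $z_i$. For
$a\in V$ put
$$a[f]=\sum_nf_na_{(n)},\qquad a[f]_i=\sum_nf_{i,n}a_{(n)}.$$
The first series converges on $\wh W$. The second acts on the $i$-th factor of
$M_1\T\cdots\T M_N$. A \emph{block} at $z$ is a linear map
$\Phi:M_1\T\cdots\T M_N\to\wh W$ such that
\begin{equation}\label{ward}
a[f]\,\Phi(m)=\sum_{i=1}^N\Phi(a[f]_i\,m)
\end{equation}
for all $a$, $f$ and $m$. These are the usual conformal blocks on the
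projective line with $W'$ placed at infinity. We denote their space by $\cB_z$.

The next lemma is a form of a standard density argument.

\begin{lem}\label{local}
Let $\mathrm{ev}:\cB_z\T M_1\T\cdots\T M_N\to\wh W$ be the evaluation map.\\
$a)$ Let $U\subset V$ be a vertex subalgebra and let $T\subset\wh W$ be a
closed subspace stable under the modes of $U$. Then $\mathrm{ev}^{-1}(T)$ is
stable under the modes of $U$ acting on any one factor $M_i$.\\
$b)$ The map $\mathrm{ev}$ is injective.
\end{lem}
\begin{proof}
Fix $\xi\in\mathrm{ev}^{-1}(T)$, $a\in U$, and $i,n$. Choose $f$ which agrees
with $(x-z_i)^n$ to high order at $z_i$ and vanishes to high order at the other
$z_j$. For $n\ge0$ it can be taken to be a polynomial. Then $\sum_ja[f]_j\xi$
is the result of applying $a_{(n)}$ to the $i$-th factor of $\xi$. By
$(\ref{ward})$ its image is $a[f]\,\mathrm{ev}(\xi)\in T$. This proves $a)$.

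Now take $U=V$ and $T=0$. The $V^{\T N}$-module $M_1\T\cdots\T M_N$ is simple
and has only scalar endomorphisms. So the kernel of $\mathrm{ev}$ has the form
$\cB'\T M_1\T\cdots\T M_N$. Every element of $\cB'$ is the zero map, and $b)$
follows.
\end{proof}

Everywhere except in Section 2 we assume that $V$ is strongly rational. Its
modules then form a modular tensor category with product $\boxtimes$
(see \cite{H}). A simple module $M$ is \emph{invertible} if
$M\boxtimes M'\simeq V$. We use the following known facts
(see \cite{NT, DGT, G1, G2}).

\smallskip\noindent
(B1) {\it Flat connection.} One has
$\dim\cB_z=[M_1\boxtimes\cdots\boxtimes M_N:W]$. Locally in $z$ there is a
basis of blocks $\Phi_z$ with holomorphic matrix coefficients, such that
$\partial_{z_i}\Phi_z(m)=\Phi_z(L_{-1}^{(i)}m)$. Here the superscript indicates
the factor on which an operator acts.

\smallskip\noindent
(B2) {\it Propagation.} For $\Phi\in\cB_z$ and $x\notin z$ there is a block
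$\Phi^x$ for $M_1,\ldots,M_N,V$ at $(z,x)$ with $\Phi^x(m\T\vac)=\Phi(m)$. For
$w\in W'$ the function $w(\Phi^x(m\T a))$ is rational in $x$, and its expansion
at infinity is $\sum_nw(a_{(n)}\Phi(m))x^{-n-1}$.

\smallskip\noindent
(B3) {\it Sewing.} Let $\Phi$ be a block for $M_1,\ldots,M_N,V$ at $(z,x)$,
and let $\Phi'$ be a block at $y=(y_1,\ldots,y_l)$ with values in $\wh V$. For
$m'$ of total level $|m'|$ consider the series
$$\sum_{n\ge0}\ve^{\,n-|m'|}\,\Phi\bigl(m\T\Phi'(m')_n\bigr),$$
where the subscript denotes the component in $V(n)$. For small $\ve\ne0$ it
converges absolutely in each level of $\wh W$ and defines a block at
$(z,x+\ve y)$.

\smallskip\noindent
(B4) {\it Tensor products.} If $V=U\T K$, then $U$ and $K$ are strongly
rational, and each simple $V$-module has the form $M^U\T M^K$ with simple
factors (see \cite{FHL}). The tensor product of a $U$-block and a $K$-block is
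a $V$-block.

\subsection{Fusion products}
An \emph{insertion} is a pair $(M,E)$, where $M$ is a simple module and
$E\subset M$ is a finite-dimensional graded subspace. For a list
$\bE=((M_1,E_1),\ldots,(M_N,E_N))$ set
$$S^W(\bE;z)=\mathrm{ev}(\cB_z\T E_1\T\cdots\T E_N),\qquad
F^W(\bE;z)=\gr S^W(\bE;z).$$
The dual of $S^W(\bE;z)$ is a quotient of $W'$, filtered by the images of the
$W'(\le d)$. The fusion product $F^W(\bE;z)$ is dual to the associated graded
space. This is the filtration which \cite{FL} considers on coinvariants of
affine and Virasoro algebras. Lemma \ref{local} and (B1) give
\begin{equation}\label{dim}
\dim F^W(\bE;z)=[M_1\boxtimes\cdots\boxtimes M_N:W]\prod_i\dim E_i.
\end{equation}

Put
$$\rho^W_d(\bE)=\max_z\ \dim\pr_dS^W(\bE;z).$$
We call $z$ \emph{generic} if the maximum is attained at $z$ for all $d$. By
$(\ref{dim})$ only finitely many $d$ impose conditions. By (B1) the generic
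points form the complement of a proper analytic subset of the configuration
space. By $(\ref{grpr})$ the character of $F^W(\bE;z)$ is the same for all
generic $z$.

We write $\bE\cup\bD$ for the concatenation of lists and $\bE^N$ for $N$ copies
of $\bE$. The order of the insertions plays no role. The next lemma allows us
to replace a small cluster of points by its fusion product.

\begin{lem}\label{cluster}
Let $G=F^V(\bD;y)$ for some list $\bD$ and some $y$.\\
$a)$ $\rho_d^W(\bE\cup\bD)\ge\rho_d^W(\bE\cup(V,G))$.\\
$b)$ If $\vac\in G$, then $S^W(\bE;z)\subset S^W(\bE\cup(V,G);z,x)$ for all
$x\notin z$.
\end{lem}
\begin{proof}
Part $b)$ follows from (B2). For $a)$, choose $(z,x)$ and
$\rho_d^W(\bE\cup(V,G))$ vectors $\Phi_\al(e_\al\T v_\al)$ with independent
images under $\pr_d$. Here $e_\al\in\bigotimes E_i$, and $v_\al\in G$ is
homogeneous of weight $n_\al$. Let $\Psi_\al\in S^V(\bD;y)$ have leading term
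$v_\al$. Since the subspaces in $\bD$ are graded, (B3) shows that
$$\sum_{n\ge n_\al}\ve^{\,n-n_\al}\,\Phi_\al\bigl(e_\al\T(\Psi_\al)_n\bigr)
\in S^W(\bE\cup\bD;z,x+\ve y).$$
As $\ve\to0$, these vectors tend in each level to $\Phi_\al(e_\al\T v_\al)$.
So their images under $\pr_d$ are independent for small $\ve$.
\end{proof}

\section{Approximation at arbitrary points}
In this section $V$ need not be rational. The idea is to represent a mode
acting at infinity by a function with simple poles at many of the $z_i$. Each
term of $(\ref{ward})$ then raises the level at one point only, and by a
bounded amount.

\begin{lem}\label{span}
Let $W$ be simple and let $W^+$ be the sum of the images of the raising modes
of elements of $V(\le g)$. Then $W^+=\bigoplus_{n>0}W(n)$.
\end{lem}
\begin{proof}
The space $W$ is spanned by single modes applied to $W(0)$. So it suffices to
show that the image of any raising mode of any homogeneous $a$ lies in $W^+$.
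We use induction on $\wt a$. If $\wt a>g$, we may assume that $a=b_{(-k)}c$
with $k\ge1$ and $\wt b,\wt c<\wt a$. On a given vector, a raising mode of $a$
is a finite sum of products of a mode of $b$ and a mode of $c$, in some order.
At least one factor in each product is raising. If the left factor is raising,
the induction hypothesis applies. Otherwise we exchange the factors. The
commutator is a sum of raising modes of the vectors $b_{(l)}c$, $l\ge0$, whose
weights are less than $\wt a$.
\end{proof}

\begin{lem}\label{key}
Let $\Phi$ be a block whose points are indexed by $B\sqcup I$. For $i\in B$ let
$E_i\subset M_i$ be killed by all $a_{(n)}$ with $a\in V(\le g)$ and
$n\ge\kappa$, where $\kappa\ge0$. Put
$$\cE(r)=\bigotimes_{i\in B}E_i\T\bigotimes_{i\in I}M_i(\le r).$$
If $\pr_0\Phi(\cE(r))=W(0)$ and $|I|\ge(g+2)d+\kappa|B|$, then
$$\pr_d\Phi(\cE(r+g))=W(\le d).$$
\end{lem}
\begin{proof}
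Suppose that $0\ne w_0\in W'(\le d)$ kills $\Phi(\cE(r+g))$. Apply Lemma
\ref{span} to the highest level on which $w_0$ is nonzero, and repeat. We
obtain functionals $w_1,\ldots,w_p$ with $p\le d$ and $0\ne w_p\in W'(0)$,
where each $w_j$ is the composition of $w_{j-1}$ with a raising mode of an
element of $V(\le g)$.

Let $\cE_l\subset\cE(r+g)$ be spanned by the products of homogeneous vectors in
which at most $l$ of the factors indexed by $I$ have level greater than $r$. We
claim that $w_j$ kills $\Phi(\cE_{p-j})$. For $j=p$ this contradicts the
hypothesis, because $\cE_0=\cE(r)$.

The claim holds for $j=0$. Let $w_j=w_{j-1}\circ a_{(n)}$, where
$1\le\wt a\le g$. Let $m\in\cE_{p-j}$ be one of the spanning products, and let
$J\subset I$ be the set of its factors of level greater than $r$. Put
$$Z=\prod_{i\in B}(x-z_i)^\kappa\prod_{i\in J}(x-z_i)^g,\qquad
D=\prod_{i\in I\setminus J}(x-z_i),\qquad f=\frac{ZQ}{D},$$
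where $Q$ is the polynomial part of $x^nD/Z$. Since $|J|\le d$, we have
$\deg Z-\deg D\le-d$. Therefore $f=x^n+\mathrm O(x^{-d-1})$ at infinity. Thus
$a[f]-a_{(n)}$ raises the level by more than $d$, and $w_j=w_{j-1}\circ a[f]$.
By $(\ref{ward})$,
$$w_j(\Phi(m))=\sum_iw_{j-1}\bigl(\Phi(a[f]_i\,m)\bigr).$$
The terms with $i\in B$ vanish. For $i\in J$ the operator $a[f]_i$ lowers the
level. For $i\in I\setminus J$ it raises the level by at most $g$, since $f$
has at most a simple pole at $z_i$. So all the vectors $a[f]_im$ lie in
$\cE_{p-j+1}$, and the sum is zero by induction.
\end{proof}

\begin{theo}\label{all}
Let $M_1,\ldots,M_N,W$ be simple $V$-modules, $N\ge1$. Let $\Phi$ be a nonzero
block at arbitrary distinct points $z$. If $N\ge(g+2)d$, then
$$\pr_d\Phi\Bigl(\bigotimes_{i=1}^NM_i(\le s+g)\Bigr)=W(\le d).$$
In particular, $F^W(\bE;z)\supset W(\le d)$ for $E_i=M_i(\le s+g)$.
\end{theo}
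\begin{proof}
We apply Lemma \ref{key} with $B=\emptyset$ and $r=s$. Its hypothesis is
checked by Nahm's argument \cite{N}. Suppose that $0\ne w\in W'(0)$ kills
$\Phi(\bigotimes M_i(\le s))$. For $f=(x-z_i)^{-1}$ and $\wt a>0$ one has
$w\circ a[f]=0$. So $(\ref{ward})$ gives
$$w\bigl(\Phi(a_{(-1)}^{(i)}m)\bigr)=-\sum_{j\ne i}w\bigl(\Phi(a[f]_j\,m)\bigr).$$
The arguments on the right have smaller total level than the one on the left.
By the choice of $s$ and induction on the total level, $w\circ\Phi=0$.

Any functional $w\circ a_{(n)}$ equals $w\circ a[f]$ for some $f$ whose only
finite pole is $z_1$. By $(\ref{ward})$ it also kills the image of $\Phi$.
These functionals span $W'$, so $\Phi=0$, a contradiction.
\end{proof}

\begin{cor}
Let $V$ be strongly rational and let $M$, $W$ be simple. Then $W$ is the limit
of the fusion products of $W(\le s+g)$ with $N$ copies each of $M(\le s+g)$ and
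$M'(\le s+g)$. The convergence is uniform in the points.
\end{cor}

\begin{rem}
The order of the range is optimal if the central charge is nonzero. Suppose
that $\om_{(n)}E_i=0$ for $n\ge\kappa$ and $i=1,\ldots,N$. Then $\om[f]$ kills
$S^W(\bE;z)$ for $f=\prod(x-z_i)^\kappa$. Hence $L_m$ kills $F^W(\bE;z)$ for
$m=\kappa N-1$. But $L_mL_{-m}W(0)\ne0$ for large $m$, so $F^W(\bE;z)$ does not
contain $W(m)$.
\end{rem}

\section{The limit algebra}
From now on $V$ is again strongly rational. We call a list $\bP$
\emph{neutral} if $\rho_0^V(\bP)=1$, that is, if $\vac\in F^V(\bP;z)$ for
generic $z$. Lemma \ref{cluster} then gives
\begin{equation}\label{mono}
\rho_d^W(\bE\cup\bP)\ge\rho_d^W(\bE).
\end{equation}
In particular a union of neutral lists is neutral. The two-point function of
quasi-primary vectors $e\in M$, $e'\in M'$ of equal level is a nonzero multiple
of $e'(e)$. So $((M,E),(M',E'))$ is neutral if $E$ and $E'$ contain such vectors
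with $e'(e)\ne0$.

For neutral $\bP$ let $U=U_\bP$ be the vertex subalgebra of $V$ generated by
the spaces $F^V(\bP^N;y)$, for all $N\ge1$ and all generic $y$. Let
$T(z)\subset\wh V$ be the smallest closed subspace which contains
$S^V(\bP^N;z)$ and is stable under the modes of $U$.

\begin{theo}\label{limit}
Let $\bP$ be neutral.\\
$a)$ For each $d$, all large $N$ and all generic $z$, the space $F^V(\bP^N;z)$
coincides with $U$ in levels $\le d$.\\
$b)$ For all $N\ge1$ and generic $z$ one has $\gr T(z)=U$. If $\Psi\in T(z)$
has leading term $\vac$, then $T(z)$ is the closure of
$\{u_{(-1)}\Psi:\ u\in U\}$.
\end{theo}
\begin{proof}
Fix $d$, $N$ and a generic $z$. Let $\mathcal G$ be the set of spaces used to
generate $U$. Each of them contains $\vac$. Consider the subspaces
$$R(G,x)=\pr_dS^V\bigl(\bP^N\cup(V,G_1)\cup\cdots\cup(V,G_p);\,z,x_1,\ldots,x_p\bigr)$$
of $V(\le d)$, where $p\ge0$, $G_j\in\mathcal G$ and all points are distinct.
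Choose one of maximal dimension and call it $R=R(G,x)$. Let $(G',x')$ be other
such data with $x'$ disjoint from $x$. By Lemma \ref{cluster} $b)$, the space
attached to the union of the two sets of data contains both $R$ and
$R(G',x')$. By maximality,
\begin{equation}\label{max}
R(G',x')\subset R.
\end{equation}

We claim that $\pr_dT(z)\subset R$. Let $w\in V'(\le d)$ kill $R$, and let
$\Phi(e)$ be one of the vectors spanning $S^V(\bP^N;z)$. Propagate $\Phi$
successively to points $x'_l,\ldots,x'_1$, and insert vectors $v^j\in G'_j$
there. By $(\ref{max})$, $w$ kills the result for all $x'$ as above. Expanding
at infinity in $x_1'$, then in $x_2'$ and so on, we obtain from (B2)
$$w\bigl(v^1_{(n_1)}\cdots v^l_{(n_l)}\Phi(e)\bigr)=0
\quad\text{for all } n_1,\ldots,n_l.$$
On $\wh V$, the modes of elements of $U$ are limits of sums of products of
modes of the generators. So $w$ kills $T(z)$, and the claim follows.

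Write $G_j=F^V(\bP^{N_j};y_j)$ and $N'=N+\sum N_j$. The claim, Lemma
\ref{cluster} $a)$ and the definition of $U$ give
\begin{equation}\label{chain}
\dim\pr_dT(z)\le\dim R\le\rho_d^V(\bP^{N'})\le\dim U(\le d).
\end{equation}
On the other hand, $T(z)$ contains a vector $\Psi$ with leading term $\vac$.
For homogeneous $u\in U$ the leading term of $u_{(-1)}\Psi$ is $u$. So
$\gr T(z)\supset U$, and all the inequalities in $(\ref{chain})$ are
equalities. With $(\ref{mono})$ this proves $a)$. It also proves that
$\gr T(z)=U$. The closure of $\{u_{(-1)}\Psi\}$ lies in $T(z)$ and has the same
leading terms, so it equals $T(z)$.
\end{proof}

We call $\bP$ \emph{complete} if $U_\bP=V$. A complete list approximates the
other modules as well.

\begin{prop}\label{modules}
Let $\bP$ be complete. Let $\bB$ be a list and $W$ a simple module such that
$S^W(\bB\cup\bP^{N_0};z)\ne0$ for some $N_0\ge0$. Then there is a constant $C$
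such that
$$F^W(\bB\cup\bP^N;z)\supset W(\le d)$$
for all $d$, all $N\ge C(d+1)$ and generic $z$. The hypothesis holds for every
$W$ if $\bB=(W,E)$ with $E\ne0$.
\end{prop}
\begin{proof}
Choose a nonzero vector $\Phi(e)\in S^W(\bB\cup\bP^{N_0};z)$ and a point
$x_0\notin z$. We first show that $\pr_0\Phi^{x_0}(e\T V)=W(0)$. Suppose that
$0\ne w\in W'(0)$ kills $\Phi^{x_0}(e\T V)$. The derivative of the rational
function $w(\Phi^x(e\T a))$ is obtained by replacing $a$ with $L_{-1}a$. So
this function vanishes to infinite order at $x_0$ and is zero. By (B2) all the
functionals $w\circ a_{(n)}$ kill $\Phi(e)$. They span $W'$, a contradiction.

Choose $r\ge g$ with $\pr_0\Phi^{x_0}(e\T V(\le r))=W(0)$. By completeness,
$F^V(\bP^{N_1};y)\supset V(\le r)$ for some $N_1$ and $y$. Lemma \ref{cluster}
and $(\ref{mono})$ show that for $N\ge N_0+(p+1)N_1$
$$\rho_d^W(\bB\cup\bP^N)\ge
\rho_d^W\bigl(\bB\cup\bP^{N_0}\cup(V,V(\le r))^{p+1}\bigr).$$
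Propagate $\Phi^{x_0}$ to $p$ further points, indexed by $I$, and let $B$ index
the points $(z,x_0)$. The hypothesis of Lemma \ref{key} on $\pr_0$ holds for
$\cE(0)$, and $\kappa$ and $|B|$ do not depend on $d$. So the right hand side
equals $\dim W(\le d)$ for $p=(g+2)d+\kappa|B|$. The last assertion follows
from $(\ref{dim})$ with $N_0=0$.
\end{proof}

We say that $\bP$ \emph{generates} $V$ if no proper vertex subalgebra contains
the homogeneous components of all vectors of all the spaces $S^V(\bP^N;z)$.
Here $z$ varies, so this is a condition on the operator product expansions of
the fields in $\bP$. By (B1) it is enough to let $z$ run over a dense set. A
complete list clearly generates $V$. The converse holds as soon as first
descendants are included.

\begin{prop}\label{nonunitary}
Let $\bP=((M,M(\le r)),(M',M'(\le r)))$ with $r\ge1$. If $\bP$ generates $V$,
then it is complete.
\end{prop}
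\begin{proof}
The top levels already form a neutral list. So for a dense set of generic $z$
there is a vector $\Psi=\Phi(e)\in S^V(\bP^N;z)$ with leading term $\vac$, where
$e$ is a product of top level vectors. By $(\ref{ward})$,
$$L_0\Psi=\sum_i\Phi\bigl((z_iL_{-1}^{(i)}+L_0^{(i)})e\bigr)\in S^V(\bP^N;z).$$
Hence $L_0u_{(-1)}\Psi=u_{(-1)}(L_0+\wt u)\Psi\in T(z)$ for homogeneous
$u\in U$. By Theorem \ref{limit} $b)$, $T(z)$ is stable under $L_0$. Being
closed, it contains the homogeneous components of its vectors, and these lie in
$\gr T(z)=U$. Since $\bP$ generates $V$, we get $U=V$.
\end{proof}

\section{Unitary theories}
Let $V$ be unitary (see \cite{DL, CKLW}). Thus $V$ has an antilinear involutive
automorphism $\theta$ such that $(\theta a,b)$ is a positive definite Hermitian
form, where $(\ ,\ )$ is the normalized invariant bilinear form. For a module
$M$ let $\ov M$ be the complex conjugate space, with the action
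$a_{(n)}\ov m=\ov{(\theta a)_{(n)}m}$. The module $M$ is unitary if a positive
definite Hermitian form identifies $\ov M$ with $M'$. The modules inserted
below are assumed to be unitary. By \cite{O} this holds automatically.

We call a list \emph{symmetric} if it has the form
$$\bP=\bigl((M_1,E_1),(\ov M_1,\ov E_1),\ldots,(M_t,E_t),(\ov M_t,\ov E_t)\bigr),$$
where $E_i\ne0$ and $L_1E_i\subset E_i$. The basic examples are $E_i=M_i(0)$
and $E_i=\C e_i$ with $e_i$ quasi-primary. The lowest level of $E_i$ consists of
quasi-primary vectors, so a symmetric list is neutral.

We recall a result from \cite[Section 5.4]{CKLW}. Let $U\subset V$ be a graded
vertex subalgebra stable under $\theta$ and $L_1$, and let $K$ be its
commutant. Then $U$ and $K$ are simple unitary vertex operator algebras with
conformal vectors $\om^U$, $\om^K$, and $\om=\om^U+\om^K$. The operator $L_0^U$
is diagonalizable on each $V(n)$, with nonnegative eigenvalues. A vector killed
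by $L_0^U$ is killed by $L_1^U$, hence by $L_{-1}^U$ by positivity, and so it
lies in $K$. The map $u\T k\mapsto u_{(-1)}k$ embeds $U\T K$ into $V$.

\begin{lem}\label{unit}
If $\bP$ is symmetric, then $U_\bP$ is stable under $\theta$ and $L_1$.
\end{lem}
\begin{proof}
If $\Phi$ is a block at $y$ with values in $\wh V$, then
$\ov m\mapsto\theta\Phi(m)$ is a block for the conjugate modules at $\ov y$.
Conjugation only permutes the insertions of $\bP^N$. So
$\theta F^V(\bP^N;y)=F^V(\bP^N;y')$, where $y'$ is a permutation of $\ov y$.
Comparing characters, we see that $y'$ is generic if $y$ is.

For $L_1$, the commutator formula shows that it suffices to treat the
generators. Let $y$ be generic and let $v\in F^V(\bP^N;y)$ have weight $n\ge1$.
The map $\pr_{n-1}\circ\,\mathrm{ev}$ has constant rank near $y$, so its kernels
form a holomorphic bundle there. We can therefore choose a holomorphic family
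$$\Psi(z)=\sum_\al\Phi_{\al,z}(e_\al(z))\in S^V(\bP^N;z),\qquad
\pr_{n-1}\Psi(z)=0,$$
such that $\Psi(y)$ has leading term $v$. Here $\Phi_{\al,z}$ is a basis from
(B1). By $(\ref{ward})$ with $a=\om$ and $f=x^2$,
\begin{equation}\label{L1}
L_1\Phi_{\al,z}(m)=\sum_iz_i^2\,\partial_{z_i}\Phi_{\al,z}(m)+
\sum_i\Phi_{\al,z}\bigl((2z_iL_0^{(i)}+L_1^{(i)})m\bigr).
\end{equation}
Hence $L_1\Psi-\sum z_i^2\partial_{z_i}\Psi\in S^V(\bP^N;z)$. The second
summand has no components of weight less than $n$. So $L_1v$ is either zero or
the leading term of this vector at $z=y$.
\end{proof}

An \emph{abelian factor} of $\bP$ is a decomposition $V=U_0\T K$ with
$K\ne\C\vac$ and the following property. For every insertion $(M,E)$ of $\bP$,
with $M=M^{U_0}\T M^K$, the $K$-module $M^K$ is invertible and
$E\subset M^{U_0}\T k$ for a single vector $k\in M^K$.

\begin{theo}\label{main}
Let $V$ be unitary and strongly rational, and let $\bP$ be a symmetric list.
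Then $\bP$ is complete if and only if it generates $V$ and has no abelian
factor. More precisely, let $K$ be the commutant of $U_\bP$. If $\bP$ generates
$V$, then $V=U_\bP\T K$, and this is an abelian factor unless $K=\C\vac$.
\end{theo}
\begin{proof}
Suppose that $V=U_0\T K$ is an abelian factor. Fix vectors in the modules
$M^{U_0}$ and a functional in $U_0'$. Then any $V$-block for $\bP^N$ becomes a
$K$-block. The space of these $K$-blocks is one-dimensional, since the modules
$M^K$ are invertible. So $S^V(\bP^N;z)$ lies in the closure of $U_0\T\xi$ for a
single vector $\xi\in\wh K$. For generic $z$, neutrality forces the leading
term of $\xi$ to be a multiple of $\vac$. Thus $U_\bP\subset U_0$, and $\bP$ is
not complete. This proves the necessity of the conditions.

It remains to prove the last assertion. Put $U=U_\bP$. By Lemma \ref{unit} the
result recalled above applies to $U$. Fix $N$ and a generic $z$. The space
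$T(z)$ is closed and stable under $L_0^U$, so it is stable under the projection
onto the kernel of $L_0^U$. Applying this projection to a vector with leading
term $\vac$, we obtain
$$\xi(z)\in T(z)\cap\wh K\quad\text{with leading term }\vac.$$
By Theorem \ref{limit} $b)$,
\begin{equation}\label{factor}
T(z)\ \text{ is the closure of }\ U\T\xi(z).
\end{equation}
In particular, all components of vectors of $S^V(\bP^N;z)$ lie in $U\T K$.
Since $\bP$ generates $V$, we get $V=U\T K$.

Now take $N=2$, and write $(M_i^U\T M_i^K,E_i)$ for the insertions of $\bP^2$.
The $U$-submodule generated by $E_i$ has the form $M_i^U\T D_i$, where
$D_i\subset M_i^K$ is nonzero and finite-dimensional. It is stable under $L_0$
and $L_0^U$, so $D_i$ is graded. By Lemma \ref{local} $a)$, every $V$-block maps
$\bigotimes(M_i^U\T D_i)$ into $T(z)$.

The modules $M_i^U$ come in dual pairs. So there are a $U$-block $\Phi^U$ with
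values in $\wh U$ and a vector $m$ such that $\Phi^U(m)\ne0$. Let $\bD$ be the
list of the $K$-insertions $(M_i^K,D_i)$. By (B4),
$$\Phi^U(m)\T S^K(\bD;z)\subset T(z).$$
Comparing with $(\ref{factor})$, we find that $\dim S^K(\bD;z)\le1$. The
modules $M_i^K$ also come in dual pairs, and each pair occurs twice. So
$(\ref{dim})$ for the algebra $K$ gives, for every $i$,
$$1\ge\dim S^K(\bD;z)\ge
\dim D_i\cdot\dim\End_K\bigl(M_i^K\boxtimes(M_i^K)'\bigr).$$
Hence $\dim D_i=1$ and $M_i^K\boxtimes(M_i^K)'$ is simple. The latter module
contains $K$, so $M_i^K$ is invertible.
\end{proof}

\begin{cor}
Suppose that $V$ is not a tensor product of two nontrivial algebras. Let $e$ be
a quasi-primary vector in a non-invertible simple module $M$, and let
$\bP=((M,\C e),(\ov M,\C\ov e))$. If $\bP$ generates $V$, then it is complete.
\end{cor}

We now show that complete lists of single vectors exist in every non-invertible
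module, with no further condition on $V$.

\begin{lem}\label{vir}
An irreducible unitary Virasoro module $X$ with positive central charge $c$ and
positive lowest weight has nonzero quasi-primary vectors in all large levels.
\end{lem}
\begin{proof}
These vectors are counted by $(1-q)\ch_qX$. Put $(q)_m=\prod_{i=1}^m(1-q^i)$.
For $c\ge1$ the character is $1/(q)_\infty$ or $(1-q^m)/(q)_\infty$ with
$m\ge2$, and the claim is clear. For $c<1$, by \cite[Lemma 2.2 and Proposition
2.3]{FFJMT}, one has $\ch_qX=\sum_{m\ge0}I_m(q)/(q)_m$, where the $I_m$ are
polynomials with nonnegative coefficients. Some $I_m$ with $m\ge3$ is nonzero,
since $\dim X(n)$ grows faster than linearly. It remains to note that all large
powers of $q$ occur in $1/((1-q^2)(1-q^3))$.
\end{proof}

\begin{theo}\label{paths}
Let $V$ be unitary and strongly rational, and let $M$ be a non-invertible
simple module. There are quasi-primary vectors $e_1,\ldots,e_t\in M$ such that
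the symmetric list $\bP$ with $E_i=\C e_i$ is complete.

Consequently, let $W$ be simple, let $0\ne v\in W(0)$, and let $P_N(q)$ be the
character of $F^W((W,\C v)\cup\bP^N;z)$ for generic $z$. Then
$$P_N(1)=[W\boxtimes(M\boxtimes M')^{\boxtimes tN}:W].$$
There is a constant $C$ such that $P_N(q)\equiv\ch_qW \pmod{q^{d+1}}$ for
$N\ge C(d+1)$.
\end{theo}
\begin{proof}
The second part follows from the first by $(\ref{dim})$ and Proposition
\ref{modules}. We choose the $e_i$ so that both conditions of Theorem
\ref{main} hold.

Let $\Phi_z:M\T\ov M\to\wh V$ be the two-point block. Let $A$ be the vertex
subalgebra generated by the components of $\Phi_z(e\T\ov e)$, for all $z$ and
all quasi-primary $e\in M$. By conjugation and $(\ref{L1})$, $A$ is stable under
$\theta$ and $L_1$. We claim that $A=V$.

Put $\om'=\om-\om^A$. For polynomial $f$ the operator $\om'[f]$ kills $\wh A$.
Choosing $f$ as in Lemma \ref{local}, we get
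$\Phi_z(\om'_{(0)}e\T\ov e)=0$. By part $b)$ of that lemma, $\om'_{(0)}e=0$ for
all quasi-primary $e$. The vectors $L_{-1}^je$ span $M$, and $\om'_{(0)}$
commutes with $L_{-1}$. So $\om'_{(0)}=0$ on $M$. The Virasoro relations then
show that all modes of $\om'$ vanish on $M$. Since $V$ is simple, $\om'=0$, that
is, $\om\in A$.

Let $X_l$ be the $A$-submodule of $M$ generated by the quasi-primary vectors of
level $l$. By polarization and Lemma \ref{local} $a)$,
$\Phi_z(X_l\T\ov X_l)\subset\wh A$. The module $M$ is a direct sum of
irreducible unitary Virasoro modules, whose lowest weights are positive since
$M\not\simeq V$. By Lemma \ref{vir} each of them lies in $X_l$ for all large
$l$. So $\Phi_z(M\T\ov M)\subset\wh A$. For $z_1=0$, formula $(\ref{ward})$ with
$f=x^n$ shows that the components of $\Phi_z(M\T\ov M)$ span a nonzero
$V$-submodule of $V$. Hence $A=V$.

Since $V$ is finitely generated, finitely many vectors $e_i$ suffice to
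generate it in this way. Any symmetric list $\bP$ containing them generates
$V$. Indeed, shrink the other pairs of points as in the proof of Lemma
\ref{cluster}. This exhibits $\Phi_z(e_i\T\ov e_i)$ as a levelwise limit of
vectors from the spaces $S^V(\bP;z')$.

For a quasi-primary $e\ne0$ consider the linear subspace
$$Z_e=\{a\in V(2):\ a_{(1)}e\in\C e\}.$$
Adding finitely many vectors to our list, we may assume that
$\bigcap_iZ_{e_i}=\bigcap_eZ_e$. Suppose that $\bP$ is not complete. By Theorem
\ref{main} it has an abelian factor $V=U\T K$ with unitary $U$ and $K$. Also
$U\ne\C\vac$, because $M$ is not invertible. Each $e_i$ is a homogeneous
decomposable tensor, hence an eigenvector of $L_0^K$. So $\om^K$ lies in every
$Z_e$.

Choose nonzero quasi-primary vectors $m\in M^U$ and $m'\in M^K$ of positive
conformal weights $h$ and $h'$. (Take a top level vector, or the conformal
vector in the case of a vacuum module.) Then
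$$h'\,L_{-1}m\T m'-h\,m\T L_{-1}m'$$
is quasi-primary and is not an eigenvector of $L_0^K$. This contradiction
proves the theorem.
\end{proof}

\section{Cosets and Kostka polynomials}
Let $\g$ be a simple Lie algebra and let $L_{\la,k}$ be the integrable
$\wh\g$-module of level $k$ with top level $\pi_\la$. For positive integers
$k_1,k_2$ write
$$L_{0,k_1}\T L_{0,k_2}=\bigoplus_\mu C^\mu\T L_{\mu,k_1+k_2}.$$
The coset algebra $V=C^0$ is unitary. We assume that it is strongly rational.
This holds, for example, if $\g$ is simply laced and one of the levels is $1$
(see \cite{ACL}).

Let $\la\ne0$ be any dominant weight of level at most $k_1$. The top level of
$L_{\la,k_1}\T L_{0,k_2}$ has the form $e\T\pi_\la$, where $e$ spans the lowest
level of the multiplicity space of $L_{\la,k_1+k_2}$. The vector $e$ generates
a simple unitary $V$-module $M$. Consider the symmetric lists
$$\bP=((M,\C e),(\ov M,\C\ov e)),\qquad
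\bP_0=((L_{\la,k_1},\pi_\la),(\ov L_{\la,k_1},\ov\pi_\la))$$
for $V$ and for $L_{0,k_1}$ respectively.

\begin{prop}\label{coset}
The list $\bP$ is complete.
\end{prop}
\begin{proof}
The weight one component of the two-point block of $\bP_0$ is a nonzero
$\g$-homomorphism $\pi_\la\T\ov\pi_\la\to\g$, while the weight zero component
takes values in the trivial representation. So the fusion product of $\bP_0$
contains $\g$, and $\bP_0$ is complete. Choose $N$ and $z$ such that
$S_0=S^{L_{0,k_1}}(\bP_0^N;z)$ projects onto $L_{0,k_1}(\le d)$.

Multiply a block for $\bP_0^N$ by the vacuum block of $L_{0,k_2}$. Fixing
vectors in the modules of level $k_1+k_2$ and a functional in
$L'_{\mu,k_1+k_2}$, we obtain a $V$-block with values in the completion of
$C^\mu$. Therefore
\begin{equation}\label{incl}
S_0\T\vac\ \text{ lies in the closure of }\
\bigoplus_\mu S^{C^\mu}(\bP^N;z)\T L_{\mu,k_1+k_2}.
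\end{equation}
Here $S^W$ is extended additively to direct sums of simple modules.

Let $w\in V'(\le d)$ kill $S^V(\bP^N;z)$. Multiply it by the vacuum coefficient
on $L_{0,k_1+k_2}$ and extend it by zero to the other summands. The resulting
functional on $L_{0,k_1}\T L_{0,k_2}$ is supported in levels $\le d$. By
$(\ref{incl})$ it kills $L_{0,k_1}\T\vac$. It also kills the image of the
diagonal action of $\g\T t^{-1}\C[t^{-1}]$. These two subspaces span the tensor
product, so $w=0$.
\end{proof}

Finally, we check that our construction extends those of \cite{FF, F}. Let
$\g=\slt$ and $\la=k_1$.

\begin{prop}
Let $z$ be any $2N$ distinct points.\\
$a)$ $F^{L_{0,k_1}}(\bP_0^N;z)$ is the Demazure submodule isomorphic to the
Feigin--Loktev fusion product $\pi_{k_1}^{*2N}$.\\
$b)$ Let $k_1=1$, so that $V$ is a unitary minimal model, and let $j$ be even.
Up to a power of $q$, the character of $F^{C^j}(\bP^N;z)$ is the restricted
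Kostka polynomial $\widetilde K^{(k_2+1)}_{j,(1^{2N})}(q)$ of \cite{F}.
\end{prop}
\begin{proof}
$a)$ The module $L_{k_1,k_1}$ is invertible. So $S_0$ and $\gr S_0$ are
$\slt\T\C[t]$-modules of dimension $(k_1+1)^{2N}$. Let $v_+\in\pi_{k_1}$ be the
highest weight vector, and let $v$ be the leading term of
$\Psi=\Phi(v_+^{\T2N})$. The weight $2Nk_1$ of the Cartan generator $h$ occurs
in $\gr S_0$ only once, so $h_{(n)}v=0$ for $n>0$.

Put $\om'=\om-h_{(-1)}h/(4k_1)$. Then $\om'_{(1)}v_+=0$, and
$\om'_{(0)}v_+=0$ by unitarity. By $(\ref{ward})$, $\om'_{(1)}\Psi=0$. Hence
$L_0v=k_1N^2v$, so $v$ is an extremal vector. It generates a
$\slt\T\C[t]$-module isomorphic to $\pi_{k_1}^{*2N}$ (see \cite{FL, FF}), whose
dimension equals that of $\gr S_0$.

$b)$ Taking leading terms in $(\ref{incl})$, we obtain
$$U(\slth)(v\T\vac)\subset\bigoplus_jF^{C^j}(\bP^N;z)\T L_{j,k_2+1}.$$
By \cite[Sections 1.3 and 2]{F} the graded multiplicities on the left are
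$\widetilde K^{(k_2+1)}_{j,(1^{2N})}(q)$. Their values at $q=1$ are the fusion
multiplicities for $2N$ copies of $\pi_1$ at level $k_2+1$. By $(\ref{dim})$ and
the fusion rules of the minimal model, these are also the dimensions of the
$F^{C^j}(\bP^N;z)$. So the inclusion is an equality.
\end{proof}

\end{document}
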